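\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\cK}{\mathcal K}
\newcommand{\Fp}{\overline{\mathbb F}_p}

\begin{document}

\title[Hopf actions and an Abel--Ruffini theorem]{Finite dimensional Hopf actions on quantizations, and an Abel--Ruffini theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero. We study finite quantum symmetry without assuming semisimplicity. For the algebraic quantizations considered by Etingof and Walton, we show that a finite dimensional Hopf algebra acting inner faithfully also acts inner faithfully on a field, and that it is a group algebra if the quotient division algebra has center $k$. We then turn to fields. There the extension $L/L^H$ is Galois if $H$ is pointed, but not in general. Our main result treats the dual class. If all simple $H$-modules are one dimensional, then $L/L^H$ is a tower in which each step is either solvable by radicals, through a Dickson polynomial, or of degree at most $8$. The bound is sharp: the Galois groups $S_5$, $S_7$ and $S_8$ occur. Moreover, every field extension of degree at most $4$ arises from such an action.
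\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero, and $H$ always denotes a finite dimensional Hopf algebra over $k$. Semisimple Hopf actions factor through group actions on commutative domains \cite{EW1}, on Weyl algebras \cite{CEW1}, and on many algebraic quantizations \cite{EW}. This phenomenon is called {\it No Finite Quantum Symmetry}. It fails for nonsemisimple $H$, already on fields \cite{EW2}. On quantizations it has been recovered under nondegeneracy conditions, by reduction modulo all powers of a prime \cite{CEW2,EW}.

This leaves two questions. Does a quantization have any finite quantum symmetry that is not already seen on fields? And what does finite quantum symmetry look like on a field? We answer the first question for the quantizations of \cite{EW}, and we describe the extension of invariants in the second for all Hopf algebras with pointed dual.

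\subsection{From quantizations to fields}
The following definition isolates the property on which the arguments of \cite{EW} rest.

\begin{definition}\label{red}
Let $B$ be a finitely generated noetherian domain over $k$. An {\it order} in $B$ is a finitely generated subalgebra $B_0\subset B$ over a finitely generated subring $R_0\subset k$, such that $B_0$ is a projective $R_0$-module and $B_0\otimes_{R_0}k=B$. We say that $B$ has {\it reductions prime to $d!$} if it has an order with the following property. For each finitely generated ring $R$ with $R_0\subset R\subset k$ and each nonzero $r\in R$, there is a homomorphism $\psi:R\to\Fp$ such that $\psi(r)\neq0$ and $B_\psi:=B_0\otimes_{R_0}\Fp$ is a PI domain of PI degree coprime to $d!$.
\end{definition}

A filtered quantization with PI reductions has this property for all $d$, by \cite{Et} and \cite[Section 2]{EW}. For quantum polynomial algebras, twisted homogeneous coordinate rings of abelian varieties and three dimensional Sklyanin algebras, such reductions are constructed in the proofs of \cite[Theorems 4.1, 6.1, 6.4]{EW}, under the coprimality assumptions made there.

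\begin{theorem}\label{center}
Let $H$ have dimension $d$ and act inner faithfully on an algebra $B$ with reductions prime to $d!$. Let $Z$ be the center of $\Frac(B)$.
\begin{enumerate}
\item[(i)] The field $Z$ is $H$-stable.
\item[(ii)] The Hopf algebra $H$ acts inner faithfully on some field.
\item[(iii)] If $Z=k$, then $H$ is a group algebra.
\end{enumerate}
\end{theorem}

The nondegeneracy conditions of \cite{EW} force $Z=k$, and no prime powers are needed in our proof. Part (iii) applies, for instance, to every enveloping algebra $U(\mathfrak g)$ with $\dim\mathfrak g<\infty$ whose quotient division algebra has center $k$. It also applies to $B(X,\sigma,\mathcal L)$ when $X$ is an abelian variety and $\sigma$ is a translation with dense orbits, as was expected in \cite[Remark 1.12]{EW}.

\subsection{An Abel--Ruffini theorem}
Let $H$ act on a field $L$. Then $L/L^H$ is a finite extension. If $H$ is semisimple or pointed, this extension is Galois \cite{EW1,EW2}. A non-Galois example, which comes from the dual of a generalized Taft algebra, is given in \cite{EW2}. So finite quantum groups can serve as Galois groups for some non-normal extensions, and one may ask for which ones.

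Call $H$ {\it basic} if all its simple modules are one dimensional, that is, if $H^*$ is pointed. Examples are the duals of the small quantum groups $u_q(\mathfrak g)$. Recall that the Dickson polynomial $T_N(Z,\alpha)$ is defined by
$$T_N(s+\alpha s^{-1},\alpha)=s^N+\alpha^Ns^{-N}.$$
We call $E(z)/E$ a {\it Dickson extension} if $T_N(z,\alpha)\in E$ for some $N\ge1$ and some $\alpha\in E$. The case $\alpha=0$ gives the simple radical extensions. Every Dickson extension is solvable by radicals. Here is our main result.

\begin{theorem}\label{main}
Let a basic Hopf algebra $H$ act on a field $L$. Then there is a tower of fields
$$L^H=L_0\subset L_1\subset\dots\subset L_r=L$$
in which each step is a Dickson extension or has degree at most $8$.
\end{theorem}

\begin{corollary}\label{AR}
In the setting of Theorem \ref{main}, each nonabelian composition factor of the Galois group of the normal closure of $L/L^H$ is a subquotient of $S_8$. In particular, the extension defined by the general polynomial of degree $n\ge9$ does not have the form $L/L^H$ with $H$ basic.
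\end{corollary}

The exceptional steps do occur, and they take us beyond solvability by radicals.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] For $n=2,3,4$ there is a basic Hopf algebra $H_n$ with the following property. For every extension $L/F$ of degree $n$ with $F\supset k$, there is an action of $H_n$ on $L$ that has invariants $F$ and does not factor through a group action.
\item[(ii)] For $n=5,7,8$ there is an action of a basic Hopf algebra $H$ on $L=k(s,z)$ such that $L/L^H$ has degree $n$ and its normal closure has Galois group $S_n$.
\end{enumerate}
\end{theorem}

Hence the number $8$ in Theorem \ref{main} cannot be lowered. The two theorems also show that a variety without automorphisms may or may not have finite quantum symmetry of this kind.

\begin{corollary}\label{curves}
Let $L$ be the function field of a complex curve $X$ of genus $g$.
\begin{enumerate}
\item[(i)] If $g\le6$, then some basic Hopf action on $L$ does not factor through a group action.
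\item[(ii)] If $g\ge15$ and $X$ is very general, then every action of a pointed or basic Hopf algebra on $L$ is trivial.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not obtain a classification for arbitrary $H$. Theorem \ref{main} says nothing about Hopf algebras that are not basic, and we do not decide whether the {\it general} polynomial of degree $5\le n\le 8$ occurs. For filtered quantizations, Theorem \ref{center} keeps the PI hypothesis of \cite{EW}; see \cite{Be,BL} for cases in which that hypothesis is known to hold.
\end{remark}

\subsection{Method and related work}
We prove Theorem \ref{main} by building a chain of $H$-stable subfields, each generated over the previous one by a single element. The previous field is not fixed by $H$. However, cutting $H^*$ down by a separability idempotent produces a new Hopf algebra over that field, which coacts on the generator by an affine transformation. Such coactions are controlled by Nichols algebras of a special shape, and Heckenberger's classification \cite{He} leaves only finitely many exceptions. Theorem \ref{sharp} uses the liftings of Angiono and Garc\'ia Iglesias \cite{AG}.

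Commutative subalgebras of $L\otimes H^*$ attached to an action are used in \cite{Sk,EW1}. Hopf algebras that preserve a polynomial under affine substitutions are studied in \cite{BT}, and coactions on rational functions in \cite{KO}. The special orders $5$ and $7$ in Lemma \ref{pairs} also appear in the work on pointed actions \cite{EW3}.

Section 2 contains the proof of Theorem \ref{center}. Section 3 reduces actions on fields to affine coactions, which are analyzed in Section 4. Theorem \ref{main} is proved in Section 5, and Theorem \ref{sharp} in Section 6.

\medskip

We write $K=H^*$ and view an action of $H$ on $A$ as a coaction $\rho:A\to A\otimes K$. Its {\it coefficient space} is the smallest subspace $C\subset K$ with $\rho(A)\subset A\otimes C$. The action is inner faithful if and only if $C$ generates $K$ as an algebra. It factors through a group action if and only if the elements of $C$ commute with each other. Actions on the domains that we consider extend to their quotient division algebras \cite[Theorem 2.2]{SV}.

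\section{Finite dimensional Hopf actions on algebraic quantizations}

\begin{proof}[Proof of Theorem \ref{center}]
Let $x_1,\dots,x_m$ generate $B_0$. Fix a basis of $H$. Choose $R\supset R_0$ so large that the basis spans a Hopf order $H_R$ that acts on $B_R:=B_0\otimes_{R_0}R$. The algebra $B_R\otimes_R\Frac(R)$ is noetherian, since $B$ is faithfully flat over it. So $B_R$ has a quotient division ring $D_R$, contained in $D:=\Frac(B)$.

Let $\psi$ be as in Definition \ref{red}. Put $D_\psi=\Frac(B_\psi)$, and let $Z_\psi$ be its center. We keep the letter $H$ for the reduction of $H_R$. As in \cite[Proposition 3.3(i)]{CEW1}, the index of $D_\psi^HZ_\psi$ in $D_\psi$ is at most $[D_\psi:D^H_\psi]\le d$, and it divides the square of the PI degree. Hence
\begin{equation}\label{split}
D_\psi=D_\psi^HZ_\psi .
\end{equation}
Thus $Z_\psi$ is the centralizer of $D^H_\psi$, and so it is $H$-stable.

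Choose an ultrafilter on the set of these $\psi$ that contains the set $\{\psi:\psi(r)\ne0\}$ for each nonzero $r\in R$. Let $\mathbb D$, $\mathbb L$ and $\Bbbk$ be the ultraproducts of the $D_\psi$, the $Z_\psi$ and the $\Fp$. Then $\Bbbk$ is an algebraically closed field containing $R$. Since $B_R$ is projective over $R$, it embeds into the division ring $\mathbb D$. This extends to an $H_R$-equivariant embedding $D_R\subset\mathbb D$. The field $\mathbb L$ is $H_R$-stable, and it is the centralizer of $x_1,\dots,x_m$ in $\mathbb D$.

(i) Given $z\in Z$, we may enlarge $R$ so that $z\in D_R$. Then $z\in\mathbb L$. Hence for $h\in H_R$ the element $h\cdot z$ commutes with all $x_i$, and so it lies in $Z$.

(ii) Let $k_0\subset k$ be the algebraic closure of $\Frac(R)$, and embed it into $\Bbbk$ over $R$. Then $H_0:=H_R\otimes_Rk_0$ acts on $\mathbb L$. By \eqref{split}, each element of $D_\psi$ is a sum of at most $d$ products of an invariant and a central element. So an element of $H_0$ that annihilates $\mathbb L$ annihilates $\mathbb D$, and hence annihilates $B_R\otimes_Rk_0$. Therefore the annihilator in $H$ of the commutative domain $\mathbb L\otimes_{k_0}k$ is contained in the annihilator of $B$. Thus $H$ acts inner faithfully on this domain and on its quotient field.

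(iii) Let $W\subset D\otimes K$ be the left $D$-span of $\rho(B)$. It is the smallest left subspace that contains $1$ and is stable under right multiplication by all $\rho(x_i)$. So it is spanned by the images of the words of length at most $d$ in the $x_i$. The same holds for $W_\psi:=D_\psi\,\rho(B_\psi)$. Consequently, the reduced echelon basis $w_1,\dots,w_n$ of $W$ has its entries in $D_R$, and it is the ultraproduct of the reduced echelon bases of the $W_\psi$.

For nonzero $y\in B_\psi$, right multiplication by $\rho(y)$ is injective on $W_\psi$, hence bijective. So $W_\psi=D_\psi\,\rho(D_\psi)$, which equals $D_\psi\,\rho(Z_\psi)$ by \eqref{split}. It follows that the echelon basis of $W_\psi$ lies in the commutative ring $Z_\psi\,\rho(Z_\psi)$, whose elements have entries in $Z_\psi$. Hence the $w_i$ lie in $Z\otimes K$ and commute with each other. If $Z=k$, then they span the coefficient space of $B$. So $K$ is commutative, and $H$ is a group algebra.
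\end{proof}

\section{Hopf actions on fields: reduction to affine coactions}

We begin with a standard lemma (cf. \cite{Sk}), whose proof we include.

\begin{lemma}\label{inj}
Let $\cK$ be a finite dimensional Hopf algebra over a field $\Omega$, coacting on a field $L\supset\Omega$ with coinvariants $F$. Then the algebra map
$$L\otimes_FL\to L\otimes_\Omega\cK,\qquad x\otimes y\mapsto(x\otimes1)\rho(y),$$
is injective. In particular, $[L:F]\le\dim\cK$.
\end{lemma}

\begin{proof}
Otherwise, take a shortest relation $\sum_{i=1}^m(c_i\otimes1)\rho(y_i)=0$ in which $c_m=1$ and the $y_i$ are linearly independent over $F$. Apply $\rho\otimes\id$ and $\id\otimes\Delta$ to it, and subtract. This gives
$$\sum_{i<m}\big((\rho(c_i)-c_i\otimes1)\otimes1\big)\,(\rho\otimes\id)\rho(y_i)=0 .$$
The vectors $\rho(y_i)\in L^{\dim\cK}$ with $i<m$ are independent over $L$, so the matrix with these rows has a right inverse. Applying $\rho$ to its entries, we see that the vectors $(\rho\otimes\id)\rho(y_i)$ are left independent over $L\otimes\cK$. Hence all $c_i$ lie in $F$. The counit now gives $\sum c_iy_i=0$, a contradiction.
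\end{proof}

\begin{definition}
Let $E\supset k$ be a field. An {\it affine coaction} on a finite extension $E(z)$ of $E$ is an $E$-linear coaction of a finite dimensional Hopf $E$-algebra $\cK$ such that
$$z\mapsto z\otimes a+1\otimes b,$$
where $a,b$ generate $\cK$ and
\begin{equation}\label{skew}
\Delta(a)=a\otimes a,\qquad\Delta(b)=b\otimes a+1\otimes b .
\end{equation}
\end{definition}

\begin{proposition}\label{step}
Let a basic Hopf algebra $H$ act on a field $L$, and let $E\ne L$ be an $H$-stable subfield containing $F:=L^H$. Then there is $z\in L\setminus E$ such that $E(z)$ is $H$-stable and carries an affine coaction whose field of coinvariants is $E$.
\end{proposition}

\begin{proof}
Since $K$ is pointed, the comodule $L/E$ has a one dimensional subcomodule. So there is $z\in L\setminus E$ with
$$\rho(z)=z\otimes g+\beta,\qquad g\in K\text{ grouplike},\quad\beta\in A:=E\otimes K .$$
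Then $L':=E(z)=E[z]$ is $H$-stable. We regard $A$ as a Hopf algebra over $E$, and identify $A\otimes_EA$ with $E\otimes K\otimes K$.

{\it The idempotent.} The extension $E/F$ is finite and separable. Let $\sum u_i\otimes v_i\in E\otimes_FE$ be its separability idempotent, and put $e=\sum u_i\rho(v_i)\in A$. Then $e$ is an idempotent with counit $1$. It commutes with $\rho(L)$, and $e\rho(x)=xe$ for all $x\in E$. Since $1$ and $z$ are independent over $E$ and $e$ commutes with $\rho(z)$, it commutes with both $g$ and $\beta$.

Write $\widehat\rho=\rho\otimes\id:A\to A\otimes_EA$. The identity $e\rho(x)=\rho(x)e=xe$ gives
\begin{equation}\label{cut}
(e\otimes1)\,\widehat\rho(y)=\widehat\rho(y)\,(e\otimes1)=e\otimes y\qquad(y\in A).
\end{equation}
By coassociativity, $\Delta(e)=\sum u_i\,\widehat\rho(\rho(v_i))$ and $\Delta(\beta)=\beta\otimes g+\widehat\rho(\beta)$. Put $a=eg$ and $b=e\beta$. Then \eqref{cut} yields
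\begin{gather}
(e\otimes e)\Delta(e)=e\otimes e,\label{ee}\\
(e\otimes e)\Delta(\beta)=\Delta(\beta)(e\otimes e)=b\otimes a+e\otimes b .\label{eb}
\end{gather}

{\it The Hopf algebra.} Let $A'\subset A$ be the $E$-subalgebra generated by $g$ and $\beta$. Let $\cK=eA'$, an algebra with unit $e$. By \eqref{eb}, the idempotent $e\otimes e$ commutes with $\Delta(A')$. So $y\mapsto(e\otimes e)\Delta(y)$ is an algebra map $A'\to\cK\otimes_E\cK$. If $ey=0$, then by \eqref{ee} the image of $y$ is $(e\otimes e)\Delta(ey)=0$. Hence this map descends to $\cK$, and on the generators it is given by \eqref{skew}. The counit of $A$ restricts to a character of $\cK$ with $a\mapsto1$ and $b\mapsto0$. Thus $\cK$ is a finite dimensional bialgebra generated by an invertible grouplike element and a skew-primitive element. It is therefore a Hopf algebra.

{\it The coaction.} The map $\rho'(x)=e\rho(x)$ is an $E$-linear algebra map $L'\to L'\otimes_E\cK$ with $\rho'(z)=z\otimes a+1\otimes b$. So it is an affine coaction. Suppose that $x\in L'$ is coinvariant, that is, $e\rho(x)=xe$. By Lemma \ref{inj}, the separability idempotent then annihilates $1\otimes x-x\otimes1$ in $L'\otimes_FL'$. This means that $1\otimes x=x\otimes1$ in $L'\otimes_EL'$, and so $x\in E$.
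\end{proof}

\section{Affine coactions}

In this section $E\supset k$ is a field and $\cK$ is a finite dimensional Hopf algebra over $E$. We use the following fact several times.
\begin{itemize}
\item[$(*)$] If $g\in\cK$ is grouplike, $\Delta(x)=x\otimes g+1\otimes x$, and $xg=gx$, then $x\in E(1-g)$.
\end{itemize}
Indeed, $g$ and $x$ generate a finite dimensional commutative Hopf algebra in characteristic zero, and such a Hopf algebra is cosemisimple.

\subsection{The invariant polynomial}

\begin{lemma}\label{poly}
Let $a,b\in\cK$ satisfy \eqref{skew}, and let $n$ be the order of $a$. Let $Z$ be an indeterminate. Then the minimal polynomial of $X:=Za+b$ over $E(Z)$ is $f(Y)-f(Z)$, for a unique monic $f\in E[Z]$ of degree $n$ with $f(0)=0$.
\end{lemma}

\begin{proof}
All determinants below refer to the left regular representation of $\cK$. The rule $Z\mapsto X$ defines a coaction on $E[Z]$. It extends to $E(Z)$, because for $p\ne 0$ the polynomial $\det p(X)$ has a nonzero leading term. Let $F$ be the field of coinvariants. By Lemma \ref{inj}, the minimal polynomial $P(Y)$ of $X$ over $E(Z)$ is the minimal polynomial of $Z$ over $F$. Let $n'$ be its degree.

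The polynomial $P$ divides $\det(Y-Za-b)$. So $P\in E[Z,Y]$, and $P$ has total degree $n'$. A nonconstant polynomial in $F$ has degree at least $[E(Z):F]=n'$. Hence all coefficients of $P(Y)$ other than $P(0)$ lie in $E$. Since $P(Z)=0$, we get $P=f(Y)-f(Z)$.

The leading term of the identity $f(X)=f(Z)$ gives $a^{n'}=1$. On the other hand, the leading form $Y^{n'}-Z^{n'}$ of $P$ divides $\det(Y-Za)$. So $a$ has a primitive $n'$-th root of unity as an eigenvalue. Thus $n'=n$.
\end{proof}

\begin{lemma}\label{dickson}
Let $q\in k$ be a primitive $N$-th root of unity, where $N\ge2$. Suppose that $a^N=1$, that both pairs $(a,b_+)$ and $(a,b_-)$ satisfy \eqref{skew}, and that $ab_\pm=q^{\pm1}b_\pm a$. Then there is $\alpha\in E$ such that
$$T_N(Za+b_++b_-,\alpha)=T_N(Z,\alpha).$$
\end{lemma}

\begin{proof}
By the $q$-binomial formula, the elements $b_\pm^N$ are primitive. So they vanish by $(*)$. The element $x=b_+b_--q^{-1}b_-b_+$ commutes with $a$ and satisfies $\Delta(x)=x\otimes a^2+1\otimes x$. By $(*)$, we may write $x=\alpha(1-q^{-1})(1-a^2)$ with $\alpha\in E$.

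Substitute $Z=s+\alpha s^{-1}$, and put $P=sa+b_+$ and $Q=\alpha s^{-1}a+b_-$. Then
$$P^N=s^N,\qquad Q^N=\alpha^Ns^{-N},\qquad PQ-q^{-1}QP=\alpha(1-q^{-1}).$$
So $P$ is invertible, and $W:=Q-\alpha P^{-1}$ satisfies $PW=q^{-1}WP$. We claim that the last relation implies
\begin{equation}\label{cheb}
T_N(P+\alpha P^{-1}+W,\alpha)=P^N+\alpha^NP^{-N}+W^N .
\end{equation}
(Identities of this kind are familiar from skein theory \cite{BW}.) It suffices to check \eqref{cheb} in the $N$-dimensional representations in which $P=\mathrm{diag}(pq^i)$ and $W$ is $w$ times a cyclic shift, since these separate the elements of the quantum torus. There the characteristic polynomial of $P+\alpha P^{-1}+W$ is
$$\prod_i\big(Y-pq^i-\alpha p^{-1}q^{-i}\big)-w^N=T_N(Y,\alpha)-p^N-\alpha^Np^{-N}-w^N .$$
So \eqref{cheb} follows from the Cayley--Hamilton theorem.

Finally, $Q^N=\alpha^NP^{-N}+W^N$ by the $q$-binomial formula. Hence $T_N(P+Q,\alpha)=P^N+Q^N=T_N(Z,\alpha)$.
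\end{proof}

\subsection{The exceptional cases}
Recall that a diagonal braiding $(q_{ij})$ of rank two has the Dynkin diagram $(q_{11},\,q_{12}q_{21},\,q_{22})$. Below, $\zeta_m$ stands for an arbitrary primitive $m$-th root of unity.

\begin{lemma}\label{pairs}
Let $p\ne q$ be roots of unity such that $p$, $q$ and $pq$ are all different from $1$. Suppose that a Nichols algebra with diagram $(p,pq,q)$ is finite dimensional. Then $\{p,q\}$ is one of the pairs
\begin{gather*}
\{\zeta_m,-1\}\quad(m=3,4,6,8,10),\\
\{\zeta_3,-\zeta_3\},\qquad\{\zeta_5,\zeta_5^2\},\qquad\{\zeta_7,\zeta_7^3\},\qquad\{\zeta_8^2,\zeta_8^{-1}\}.
\end{gather*}
\end{lemma}

\begin{proof}
The diagram must appear in \cite[Table 1]{He}. We select the connected diagrams in that table whose vertex labels are distinct and whose edge label is their product. The one-parameter families give the following conditions:
$$
\begin{array}{c|c|c|c|c}
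(u,u^{-1},-1)&(u,u^{-2},u^2)&(u,u^{-2},-1)&(\zeta_3,u^{-1},u)&(u,u^{-3},u^3)\\ \hline
u=\zeta_4&u=\zeta_5&u=\zeta_6&u=-\zeta_3&u=\zeta_7
\end{array}
$$
The families $(u,u^{-1},u)$ and $(-1,u,-1)$ have equal vertex labels. Among the diagrams without a parameter, the condition holds exactly for
$$(\zeta_3,-\zeta_3,-1),\quad(\zeta_8^2,\zeta_8,\zeta_8^{-1}),\quad(\zeta_8,-\zeta_8,-1),\quad(-\zeta_5^{-2},\zeta_5^{-2},-1).\qedhere$$
\end{proof}

\begin{proposition}\label{affine}
Suppose that $E(z)$ carries an affine coaction with coinvariants $E$. Then $E(z)/E$ is a tower of Dickson extensions and extensions of degree at most $8$.
\end{proposition}

\begin{proof}
Let $N$ be the order of conjugation by $a$ on $\cK$, and fix a primitive $N$-th root of unity $\zeta\in k$. Write
$$b=\sum_{j\in\mathbb Z/N}b_j,\qquad ab_j=\zeta^jb_ja .$$
Each pair $(a,b_j)$ satisfies \eqref{skew}. By $(*)$, we have $b_0=c(a-1)$ with $c\in E$. Replacing $z$ by $z+c$, we may assume that $b_0=0$. Then the set $J=\{j:b_j\ne0\}$ generates $\mathbb Z/N$.

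The element $a^N$ is central. Let $\pi:\cK\to\overline\cK:=\cK/(a^N-1)$ be the quotient map, and let $M\subset E(z)$ be the field of $\overline\cK$-coinvariants. Since $\cK$ is free over $E[a^N]$, we have $\cK^{\mathrm{co}\,\pi}=E[a^N]$. By coassociativity, the coaction maps $M$ into $M\otimes E[a^N]$. So the field $M$ is graded by a finite cyclic group, with identity component $E$. Hence $M/E$ is a simple radical extension. It remains to treat $E(z)=M(z)$ over $M$. If $N=1$, these two fields coincide, so let $N\ge2$.

Suppose first that $J\subset\{j,-j\}$ for some $j$. Then $\zeta^j$ has order $N$. Lemma \ref{dickson}, applied in $\overline\cK$, gives $T_N(z,\alpha)\in M$. (For $N=2$, take $b_-=0$.) So $M(z)/M$ is a Dickson extension.

Otherwise, $J$ contains two distinct elements whose sum is nonzero. Let $i,j\in J$ be any two such elements. Extend scalars to the algebraic closure of $E$, and pass to the graded Hopf algebra associated with the coradical filtration of $\cK^{\mathrm{cop}}$. There $b_i$ and $b_j$ span a braided vector space with diagram $(\zeta^i,\zeta^{i+j},\zeta^j)$. Its Nichols algebra is a subquotient of this graded Hopf algebra, so it is finite dimensional. Hence $\{\zeta^i,\zeta^j\}$ is listed in Lemma \ref{pairs}.

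Every element of $J$ belongs to such a pair, since it cannot be the negative of two different elements. Also, opposite elements have the same order. By Lemma \ref{pairs}, the orders of the elements of $J$ therefore all lie in one of the sets
$$\{2,3,6\},\qquad\{2,4,8\},\qquad\{2,10\},\qquad\{5\},\qquad\{7\}.$$
Thus either $N\le8$, or $N=10$ and all $j\in J$ are odd.

Apply Lemma \ref{poly} to $\overline\cK$. We obtain a monic $f\in E[Z]$, of degree dividing $N$, with $f(z)\in M$. This finishes the proof unless $\deg f=10$. In that case, conjugation by $a^5$ sends $Za+b$ to $Za-b$, so these two elements have the same minimal polynomial. This gives $f(-Y)-f(-Z)=f(Y)-f(Z)$, so $f$ is even. Then the steps of the tower $M\subset M(z^2)\subset M(z)$ have degrees at most $5$ and $2$.
\end{proof}

\section{The Abel--Ruffini theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Start with $E=L^H$, and apply Proposition \ref{step} repeatedly. Since $[L:L^H]$ is finite, we reach $L$ after finitely many steps. Now refine each step by Proposition \ref{affine}.
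\end{proof}

\begin{proof}[Proof of Corollary \ref{AR}]
The Galois group embeds into the iterated wreath product of the Galois groups of the normal closures of the steps. Each of these is solvable or is a subgroup of $S_8$. The last assertion follows because $A_n$ is not a subquotient of $S_8$ for $n\ge9$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
(i) A curve of genus $g\le6$ has a map to $\mathbb P^1$ of degree $2$, $3$ or $4$. So the claim follows from Theorem \ref{sharp}(i), which is proved in the next section.

(ii) We use classical properties of a very general curve of genus $g\ge15$. It has no nontrivial automorphisms, and no map of degree $>1$ to a curve of positive genus. Its gonality is $\lfloor(g+3)/2\rfloor\ge9$. By a theorem of Zariski \cite{Za}, it has no map to $\mathbb P^1$ with solvable monodromy group.

If $H$ is pointed, then $L/L^H$ is Galois \cite{EW2}, so $L^H=L$. If $H$ is basic and $L^H\neq L$, then the last nontrivial step of the tower in Theorem \ref{main} defines a map $X\to\mathbb P^1$. This map has degree at most $8$ or solvable monodromy, which is impossible.
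\end{proof}

\section{Actions with symmetric Galois group}

\subsection{Liftings}
Let $\zeta\in k$ be a primitive $N$-th root of unity, and let $a$ generate a cyclic group of order $N$. For a set $J$ of nonzero residues modulo $N$, let $V$ be the Yetter--Drinfeld module over $\langle a\rangle$ with basis $b_j$, $j\in J$, where each $b_j$ has degree $a$ and $a\cdot b_j=\zeta^jb_j$. We use the following data. In each case, the Nichols algebra $\mathcal B(V)$ is finite dimensional \cite{He}.
$$
\begin{array}{c|c|c|c|c|c|c}
N&2&3&4&5&7&8\\ \hline
J&\{1\}&\{1,2\}&\{1,2,3\}&\{1,2\}&\{1,3\}&\{1,4\}\\ \hline
\text{type}&A_1&A_1\times A_1&\text{super }A_3&B_2&G_2&\text{standard }G_2
\end{array}
$$

We need the following consequence of the construction of liftings in \cite{AG}. Consider those members $r$ of the standard minimal set of defining relations of $\mathcal B(V)$ that are primitive in $T(V)$ and commute with $a$. For each choice of scalars $\lambda_r\in k$, there is a quotient Hopf algebra $U$ of $T(V)\#k\langle a\rangle$ with $\mathrm{gr}\,U\cong\mathcal B(V)\#k\langle a\rangle$, in which
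$$r=\lambda_r(1-a^{\deg r}).$$
We take $K=U^{\mathrm{cop}}$. Then $H=K^*$ is basic, and each pair $(a,b_j)$ satisfies \eqref{skew}.

Let $\phi=(\phi_j)_{j\in J}$ be indeterminates, and put $X=Za+\sum_j\phi_jb_j$. By Lemma \ref{poly}, there is a monic polynomial $f_\phi$ of degree $N$ with $f_\phi(0)=0$ and
\begin{equation}\label{inv}
f_\phi(X)=f_\phi(Z).
\end{equation}
Since $f_\phi(Y)-f_\phi(Z)$ divides $\det(Y-X)$, the polynomial $f_\phi(Z)$ lies in $k[\phi,Z]$ and is homogeneous of degree $N$. Conjugation by $a$ shows that each monomial $\prod\phi_j^{m_j}$ occurring in $f_\phi$ has {\it weight} $\sum jm_j$ equal to $0$ modulo $N$.

\begin{lemma}\label{coef}
Let $i,j\in J$ be distinct, with $i$ invertible modulo $N$. Suppose that $(h-1)i+j\equiv0$ modulo $N$, where $2\le h<N$. Let $r=(\mathrm{ad}_c\,b_i)^{h-1}(b_j)$ be the corresponding quantum Serre relation. Then the coefficient $c$ of $\phi_i^{h-1}\phi_jZ^{N-h}$ in $f_\phi$ is nonzero if and only if $\lambda_r\ne0$.
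\end{lemma}

\begin{proof}
Set the other variables $\phi_l$ to zero, and work modulo $\phi_j^2$. By the weight condition, $f_\phi=Z^N+c\,\phi_i^{h-1}\phi_jZ^{N-h}$. In $T(V)\#k\langle a\rangle$, the coefficient of $\phi_i^{h-1}\phi_jZ^{N-h}$ in $X^N$ has the form $Sa^{N-h}$, where $S\in T(V)$ has degree $h-1$ in $b_i$ and degree $1$ in $b_j$. So \eqref{inv} gives
\begin{equation}\label{S}
Sa^{N-h}+c\,(a^{N-h}-1)=0\quad\text{in }U .
\end{equation}
The same argument applies to $\mathrm{gr}\,U$ in place of $U$. There the two terms of \eqref{S} have different degrees, so $S=0$ in $\mathcal B(V)$. The relations of $\mathcal B(V)$ in this multidegree are spanned by $r$. Hence $S=\kappa r$ with $\kappa\in k$, and \eqref{S} becomes $c=-\kappa\lambda_r$.

It remains to show that $S\ne0$ in $T(V)$. Put $q=\zeta^i$. Moving all factors $a$ to the right, we find that the coefficient of the word $b_jb_i^{h-1}$ in $S$ is the coefficient of $t^{N-h}$ in
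$$\frac1{(1-t)\prod_{l=0}^{h-1}(1-q^lt)}=\frac{\prod_{l=h}^{N-1}(1-q^lt)}{(1-t)(1-t^N)} .$$
This coefficient is $\prod_{l=h}^{N-1}(1-q^l)$, which is nonzero.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
(i) Let $N=n$. For $n=2$, we have $f_\phi=Z^2$. For $n=3$, choose $\lambda_r\ne0$ for $r=(\mathrm{ad}_c\,b_1)(b_2)$. By Lemma \ref{coef},
$$f_\phi=Z^3+c\,\phi_1\phi_2Z,\qquad c\ne0 .$$

For $n=4$, choose $\lambda_r\ne0$ for $(\mathrm{ad}_c\,b_1)(b_3)$ and $(\mathrm{ad}_c\,b_1)^2(b_2)$, and choose $\lambda_r=0$ for $(\mathrm{ad}_c\,b_3)^2(b_2)$ and $b_2^2$. The monomials of weight zero and degree between $1$ and $3$ are $\phi_1\phi_3$, $\phi_2^2$, $\phi_1^2\phi_2$ and $\phi_3^2\phi_2$. The monomial $\phi_2^2$ does not occur in $f_\phi$, because $(Za+\phi_2b_2)^2=Z^2a^2$. By Lemma \ref{coef},
$$f_\phi=Z^4+c\,\phi_1\phi_3Z^2+c'\phi_1^2\phi_2Z,\qquad c,c'\ne0 .$$

Now let $L/F$ have degree $n$, and choose a generator $z$ of trace zero. By these formulas, the minimal polynomial of $z$ equals $f_\phi(Z)-t$ for some $t\in F$ and some $\phi_j\in F$ with $\phi_1=1$. By \eqref{inv}, the $F$-linear coaction $Z\mapsto X$ on $F[Z]$ descends to $L=F[Z]/(f_\phi-t)$.

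For $0\le m<n$, the element $\rho(z)^m$ has degree exactly $m$ in the coradical filtration, since its leading term involves $b_1^m\ne0$. So these elements are independent over $L$, and Lemma \ref{inj} gives $[L:L^H]\ge n$. Hence $L^H=F$. The coefficient space contains $a$ and an element that does not commute with $a$. So the action does not factor through a group action.

\smallskip

(ii) Let $N=n$ and $J=\{1,j\}$, and put $h=n+1-j$. Thus $(n,h)$ is $(5,4)$, $(7,5)$ or $(8,5)$. In each case $\gcd(n,h)=1$ and $2h>n$. Choose $\lambda_r\ne0$ for $r=(\mathrm{ad}_c\,b_1)^{h-1}(b_j)$, and specialize
$$\phi_1=s^{-1},\qquad\phi_j=s^{h-1}.$$
Let $f\in k(s)[Z]$ be the resulting polynomial, and let $K$ coact $k(s)$-linearly on $L=k(s,z)$ by $z\mapsto za+\phi_1b_1+\phi_jb_j$. By Lemmas \ref{inj} and \ref{poly}, we have $L^H=k(s,t)$ with $t=f(z)$, and $[L:L^H]=n$.

A monomial $\phi_1^x\phi_j^y$ of weight zero with $0<x+y<n$ becomes $s^{(h-1)y-x}$. The exponent is divisible by $n$ and is greater than $-n$, so it is nonnegative. It vanishes only if $x=(h-1)y$, and then $hy<n$ forces $y=1$. By Lemma \ref{coef}, it follows that $f\in k[s][Z]$ and that
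$$f_0:=f|_{s=0}=Z^n+cZ^{n-h},\qquad c\ne0 .$$
The Galois group of $f-t$ over $k(s,t)$ contains that of $f_0-t$ over $k(t)$. So it suffices to show that the latter group is $S_n$.

Suppose that $f_0=g\circ u$, where $u$ is monic, $u(0)=0$, and $m:=\deg u$ satisfies $1<m<n$. Then $m\le n/2<h$, and comparison of the top $m$ coefficients gives $u=Z^m$. So $m$ divides both $n$ and $n-h$, which is impossible. Thus $f_0$ is indecomposable, and the Galois group is primitive by L\"uroth's theorem. The $h$ nonzero critical points of $f_0$ are simple. Their critical values are nonzero, and they are distinct because $\gcd(n,h)=1$. So the group contains a transposition. A primitive permutation group containing a transposition is the full symmetric group. \qed

\end{document}
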